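\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ta}{\theta}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\allowdisplaybreaks

\begin{document}

\title{The Elliptic Cooper Formula by Point Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30E05; 33D15; 33E05; 33E20}

\begin{abstract}
We give a short proof of Schlosser and Yoo's explicit formula for the
iterated elliptic Askey--Wilson operator. On theta functions of degree $m$,
divided by the natural denominator, the $m$-th iterate is a multiple of
evaluation at a single point. Each coefficient in the formula then results
from one substitution. We use neither the addition formula for theta
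functions nor any basis, expansion or summation theorem. The elliptic
interpolation formula of Schlosser and Yoo follows as well.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Cooper}, Cooper wrote the $m$-th power of the Askey--Wilson operator
as an explicit combination of $m+1$ shifts. Schlosser and Yoo
\cite[Theorem~2.4]{SY} extended his formula to the elliptic operator of
\cite{Schl}, which is a specialization of an operator of Rains \cite{Ra}.
They combined it with the elliptic Taylor theorem of \cite{Schl} and the
Frenkel--Turaev summation to obtain an interpolation formula
\cite[Theorem~2.6]{SY}, and from there identities of Karlsson--Minton type.
An equivalent extension of Cooper's formula is due independently to Ismail,
Rains and Stanton \cite{IRS}, see \cite[Remark~2.5]{SY}.

The proof in \cite{SY} carries the whole formula through an induction, in
which two sums are merged term by term by Weierstrass' addition formula.
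Derkachov and Spiridonov \cite{DS} expand a closely related operator, the
intertwiner of the Sklyanin algebra, by an induction of the same kind.
Abdulsalam and Schlosser \cite[Proposition~5.2]{AS} recently took another
route, for which they credit an observation of Ismail and Stanton \cite{IS}.
They treat the coefficients as unknowns and test the operator on the
well-poised monomials. This requires the basis theorem and the
degree-lowering formula of \cite{Schl}, and leaves a linear system of $m+1$
equations, against which the claimed coefficients have to be verified. They
work at $p=0$ and point out that the argument extends to the elliptic case.

In this note we also determine the coefficients by testing, but no system
arises. Lemma~\ref{lem} says that, on a suitable space, the $m$-th iterate is
a multiple of evaluation at the point $cq^{m-1}$. That space contains a
product which vanishes at all but one of the $m+1$ shifted arguments.
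Inserting this product gives the corresponding coefficient, already in
factored form. Only the proof is new: the two theorems below are those
of~\cite{SY}.

We first collect the little we need about theta functions and recall the
operator. Section~\ref{sec:main} contains the proofs.

\subsection{Theta functions}

Let $0<|p|,|q|<1$, and fix a square root $q^{\frac12}$. As $p$ and $q$ do not
vary, we omit them from the notation and write
\begin{gather*}
\ta(x)=\prod_{j\ge0}\big(1-p^jx\big)\big(1-p^{j+1}/x\big),\qquad
(a)_n=\prod_{j=0}^{n-1}\ta\big(aq^j\big),\qquad
(a)_{-1}=\frac1{\ta(a/q)}
\end{gather*}
for the functions called $\ta(x;p)$ and $(a;q,p)_n$ in \cite{SY}. Several
arguments indicate a product, and so does the sign $\pm$. Thus
$\ta(x,y)=\ta(x)\ta(y)$, $\ta(ax^\pm)=\ta(ax,a/x)$ and
$(ax^\pm)_n=(ax)_n(a/x)_n$.

The product defining $\ta$ shows that it is holomorphic on
$\C^*=\C\setminus\{0\}$, that its zeros are simple and form the set $p^\Z$,
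and that
\begin{gather}\label{theta}
\ta(x)=-x\,\ta(1/x),\qquad \ta(px)=-x^{-1}\ta(x).
\end{gather}
Beyond this we need only Liouville's theorem: a holomorphic function on $\C^*$
which is invariant under $x\mapsto px$ is bounded, hence constant.

\subsection{The elliptic Askey--Wilson operator}

For $c\in\C^*$ and $f$ meromorphic on $\C^*$, let
\begin{gather}\label{defD}
\D_cf(x)=2q^{\frac12}x\,
\frac{\big(cq^{-\frac12}x^\pm\big)_2}{\ta(q,x^2)}
\Big(f\big(q^{\frac12}x\big)-f\big(q^{-\frac12}x\big)\Big).
\end{gather}
This is the operator $\D_{c,q,p}$ of \cite{Schl,SY}. Its iterates are defined
by
\begin{gather*}
\D_c^{(0)}=\mathrm{id},\qquad \D_c^{(m)}=\D_{cq^{3/2}}^{(m-1)}\,\D_c .
\end{gather*}
When dealing with $\D_c^{(m)}$ we assume $(q)_m\ne0$. This is what is needed
for the elliptic binomial coefficients
\begin{gather*}
\begin{bmatrix}m\\k\end{bmatrix}
=\frac{\big(q^{1+k}\big)_{m-k}}{(q)_{m-k}}
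=\frac{(q)_m}{(q)_k\,(q)_{m-k}},\qquad 0\le k\le m,
\end{gather*}
to be defined.

\section{Point evaluation, Cooper's formula and interpolation}\label{sec:main}

Let $V^m$ denote the space of holomorphic functions $g$ on $\C^*$ with
\begin{gather*}
g(1/x)=g(x),\qquad g(px)=\big(px^2\big)^{-m}g(x).
\end{gather*}
By \eqref{theta}, any product of $m$ factors of the form $\ta(ax^\pm)$ belongs
to $V^m$. The space $W_c^m$ of \cite{SY} is spanned by the quotients
$g(x)/(cx^\pm)_k$ with $g\in V^k$ and $0\le k\le m$. Passing to a common
denominator, we see that it consists of the functions $g(x)/(cx^\pm)_m$ with
$g\in V^m$.

\begin{Lemma}\label{lem}
For every $g\in V^m$ we have
\begin{gather*}
\D_c^{(m)}\frac{g(x)}{(cx^\pm)_m}=\kappa_m(c)\,g\big(cq^{m-1}\big),
\qquad\text{where}\quad
\kappa_m(c)=(2c)^mq^{\frac{3m(m-1)}4}\frac{(q)_m}{\ta(q)^m}.
\end{gather*}
\end{Lemma}

\begin{proof}
For $m=0$ this is Liouville's theorem, and we proceed by induction. Let
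$m\ge1$. By continuity in $c$ we may suppose that $c^2\notin p^\Z q^\Z$. The
function $f(x)=g(x)/(cx^\pm)_m$ satisfies $f(x)=f(1/x)=f(px)$. Put
\begin{gather}\label{u}
u(x)=\big(cq^{-\frac12}x^\pm\big)_{m+1}\,f\big(q^{\frac12}x\big)
=\ta\big(cq^{-\frac12}x,\,cq^{m-\frac12}/x\big)\,g\big(q^{\frac12}x\big).
\end{gather}
Since $f\big(q^{-\frac12}x\big)=f\big(q^{\frac12}/x\big)$, the
definition~\eqref{defD} reads
\begin{gather*}
\D_cf(x)=\frac{h(x)}{\big(cq^{\frac32}x^\pm\big)_{m-1}},\qquad
h(x)=\frac{2q^{\frac12}}{\ta(q)}\cdot\frac{x}{\ta(x^2)}\cdot
\big(u(x)-u(1/x)\big).
\end{gather*}

We check that $h\in V^{m-1}$. Under $x\mapsto1/x$, both $x/\ta(x^2)$ and
$u(x)-u(1/x)$ change sign. Under $x\mapsto px$, the former is multiplied by
$(px^2)^2$, while $u(x)$ and $u(1/x)$ are multiplied by $(px^2)^{-m-1}$, by
the first expression in \eqref{u}. The second expression shows that $u$ is
holomorphic. So, up to powers of $p$, the only possible poles of $h$ are simple
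ones at $x^2=1$ and $x^2=1/p$. At these points $u(1/x)=u(x)$, because $1/x=x$
in the first case, and $1/x=px$, $px^2=1$ in the second. Hence $h$ is
holomorphic.

The induction hypothesis now gives
$\D_c^{(m)}f=\kappa_{m-1}\big(cq^{\frac32}\big)h(x_0)$ with
$x_0=cq^{m-\frac12}$. From \eqref{u} we read off
\begin{gather*}
u(x_0)=0,\qquad u(1/x_0)=\ta\big(q^{-m},x_0^2\big)\,g\big(cq^{m-1}\big).
\end{gather*}
The factor $\ta(x_0^2)$ cancels, and
$h(x_0)=2c\,\ta(q^m)\,g\big(cq^{m-1}\big)/\ta(q)$. This proves the lemma, as
$\kappa_m(c)=\kappa_{m-1}\big(cq^{\frac32}\big)\cdot2c\,\ta(q^m)/\ta(q)$.
\end{proof}

The elliptic Cooper formula is stated in \cite[Theorem~2.4]{SY} for
$f\in W_c^n$. It is an identity of operators, so we need no such restriction.

\begin{Theorem}\label{thm:cooper}
For every $m\ge0$ and every meromorphic function $f$ on $\C^*$,
\begin{multline}\label{cooper}
\D_c^{(m)}f(z)=(-2z)^mq^{\frac{m(3-m)}4}
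\frac{\big(cq^{\frac m2-1}z,\,cq^{\frac m2-1}/z\big)_{m+1}}{\ta(q)^m}\\
\times\sum_{k=0}^mq^{k(m-k)}\begin{bmatrix}m\\k\end{bmatrix}
\frac{z^{2(k-m)}\big(cq^{\frac m2-k}z,\,cq^{-\frac m2+k}/z\big)_{m-1}}
{\big(q^{m-2k+1}z^2\big)_k\,\big(q^{2k-m+1}z^{-2}\big)_{m-k}}\,
f\big(q^{\frac m2-k}z\big).
\end{multline}
\end{Theorem}

\begin{proof}
Each of the $m$ operators shifts the argument by $q^{\frac12}$ or
$q^{-\frac12}$. Therefore
\begin{gather}\label{shape}
\D_c^{(m)}f(z)=\sum_{k=0}^mC_k(z)\,f\big(q^{\frac m2-k}z\big),
\end{gather}
with meromorphic coefficients $C_k$ that do not depend on $f$. Fix $k$ and a
generic $z$, and write $w=q^{\frac m2-k}z$ and $b=cq^{m-1}$. The arguments of
$f$ in \eqref{shape} are the points $q^iw$ with $k-m\le i\le k$. The product
\begin{gather}\label{test}
g(x)=(qwx,\,qw/x)_k\,\big(qx/w,\,q/(wx)\big)_{m-k}
\end{gather}
lies in $V^m$ and vanishes at all of these points except $w$. Take
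$f(x)=g(x)/(cx^\pm)_m$ in \eqref{shape}. One term survives on the right, and
Lemma~\ref{lem} evaluates the left. Thus
\begin{gather}\label{Ck}
C_k(z)=\kappa_m(c)\,(cw^\pm)_m\,\frac{g(b)}{g(w)}.
\end{gather}

It remains to write \eqref{Ck} in the notation of \eqref{cooper}. We have
\begin{gather*}
g(w)=\big(q,\,q^{m-2k+1}z^2\big)_k\,\big(q,\,q^{2k-m+1}z^{-2}\big)_{m-k},
\qquad (cw^\pm)_m=(cw^\pm)_{m-1}\,\ta(bw^\pm).
\end{gather*}
By \eqref{theta}, $\ta(yb^\pm)=-(y/b)\,\ta(by^\pm)$. Applying this to the $m$
factors of $g(b)$, that is, with $y=qw,\dots,q^kw$ and
$y=q/w,\dots,q^{m-k}/w$, we get
\begin{align*}
\ta(bw^\pm)\,g(b)
&=(-b)^{-m}w^{2k-m}q^{\binom{k+1}2+\binom{m-k+1}2}
\prod_{i=k-m}^k\ta\big(b(q^iw)^\pm\big)\\
&=(-b)^{-m}z^{2k-m}q^{k(m-k)+\frac m2}\,
\big(cq^{\frac m2-1}z^\pm\big)_{m+1}.
\end{align*}
Since
$\kappa_m(c)(-b)^{-m}q^{\frac m2}=(-2)^mq^{\frac{m(3-m)}4}(q)_m/\ta(q)^m$,
the right-hand side of \eqref{Ck} is the coefficient of
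$f\big(q^{\frac m2-k}z\big)$ in \eqref{cooper}.
\end{proof}

The coefficients on both sides of \eqref{cooper} are continuous at $p=0$.
Letting $p\to0$ gives the well-poised formula \cite[Theorem~5.1]{AS}, and then
$c\to0$ gives Cooper's.

\begin{Remark}
The devices in the proof of Lemma~\ref{lem} are taken from Rains \cite{Ra}. He
shows that his operators preserve spaces of $BC_n$-symmetric theta functions
(Proposition~1.1 in the arXiv version), and he evaluates a sum known to be
constant by specializing its variables. For $g(x)=(ax^\pm)_m$ the lemma is the
$m$-fold iterate of the degree-lowering formula of \cite{Schl}. What shortens
the argument is to state it for arbitrary $g$, as a point evaluation, since it
can then be applied directly to the product \eqref{test}.

Our comparison is with the proofs in \cite{SY,DS,AS}. We quote the result of
\cite{IRS} from \cite{SY} and have not examined its proof.
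\end{Remark}

The point $cq^{m-1}$ in Lemma~\ref{lem} is arbitrary. For this reason the proof
above already contains the interpolation formula \cite[Theorem~2.6]{SY}, and
neither the Taylor theorem nor the Frenkel--Turaev summation is required.

\begin{Theorem}\label{thm:int}
Let $f\in W_c^n$. Then, as an identity of meromorphic functions of $a$ and $z$,
\begin{multline*}
\frac{\big(a^2q,q,cz,c/z\big)_n}{(ac,c/a,aqz,aq/z)_n}\,f(z)\\
=\sum_{k=0}^nq^k\,\frac{\ta\big(a^2q^{2k}\big)}{\ta(a^2)}\,
\frac{\big(q^{-n},a^2,aq/c,acq^n,az,a/z\big)_k}
{\big(q,a^2q^{n+1},ac,aq^{1-n}/c,aqz,aq/z\big)_k}\,f\big(aq^k\big).
\end{multline*}
\end{Theorem}

\begin{proof}
Let $G(x)=(cx^\pm)_nf(x)\in V^n$, let $a$ and $z$ be generic, and put
$d=zq^{1-n}$. We evaluate $\D_d^{(n)}\big(G(x)/(dx^\pm)_n\big)$ at
$x=aq^{\frac n2}$ in two ways. Lemma~\ref{lem} gives $\kappa_n(d)G(z)$. On the
other hand we may use \eqref{shape} and \eqref{Ck}, where $w$ now runs through
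$a,aq,\dots,aq^n$. As $\ta\big(y^{-1}x^\pm\big)=y^{-2}\ta(yx^\pm)$, the
product \eqref{test} belonging to $w=aq^k$ is a constant multiple of
$\prod_{j\ne k}\ta\big(aq^jx^\pm\big)$, with $0\le j\le n$. Cancelling
$\kappa_n(d)\neq0$, we obtain
\begin{gather}\label{lagrange}
G(z)=\sum_{k=0}^nG\big(aq^k\big)\prod_{j\ne k}
\frac{\ta\big(aq^jz^\pm\big)}{\ta\big(a^2q^{j+k},q^{j-k}\big)}.
\end{gather}
Regrouping factors and using \eqref{theta}, we find
\begin{gather*}
\prod_{j\ne k}\ta\big(aq^jz^\pm\big)
=(aqz^\pm)_n\,\frac{(az^\pm)_k}{(aqz^\pm)_k},\\
\prod_{j\ne k}\ta\big(a^2q^{j+k},q^{j-k}\big)
=q^{-k(n+1)}\big(a^2q,q\big)_n\,\frac{\ta(a^2)}{\ta\big(a^2q^{2k}\big)}\,
\frac{\big(q,a^2q^{n+1}\big)_k}{\big(q^{-n},a^2\big)_k},\\
G\big(aq^k\big)=q^{-nk}(ac,c/a)_n\,
\frac{\big(acq^n,aq/c\big)_k}{\big(ac,aq^{1-n}/c\big)_k}\,f\big(aq^k\big).
\end{gather*}
Inserting these into \eqref{lagrange} gives the assertion.
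\end{proof}

\begin{Remark}
Formula \eqref{lagrange} is an instance of Lagrange interpolation for even theta
functions, which is well known; see Rosengren \cite[Section~1.6]{Ro}. The
multivariable results \cite[Theorems~2.11 and~2.12]{SY} follow by applying
Theorems~\ref{thm:cooper} and~\ref{thm:int}, respectively, to one variable at a
time.
\end{Remark}

\end{document}
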